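\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{{\rm i}}
\newcommand{\dA}{\,{\rm d}A}
\newcommand{\Cov}{\operatorname{Cov}}
\newenvironment{pf}[1]{\par\medskip\noindent{\em Proof of #1:}}{\hfill$\Box$\par\medskip}

\title[Berry--Esseen and Lindeberg--Feller for random zeroes]
{Random complex zeroes: \\ the Berry--Esseen and Lindeberg--Feller theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

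\begin{document}

\begin{abstract}
Let $n(h)$ be the sum of the values of $h\in L^1\cap L^2$ over the zeroes of the Gaussian Entire Function, and let $\sigma(h)$ be its standard deviation. We prove that the Kolmogorov distance between the normalized $n(h)$ and the normal law is at most $C\|Dh\|_\infty/\sigma(h)$, where $Dh=h-(1-\Delta)^{-1}h$. This gives the exact order of the distance for the number of zeroes in every set of finite positive area. For arbitrary sequences of test-functions, we show that a Lindeberg condition on $Dh$ is sufficient for asymptotic normality, and is necessary under Feller's negligibility condition.

These results answer three questions of Nazarov and Sodin. The statistics $n(h(\cdot/R))$ are asymptotically normal for every $C^1_0$-function $h$, and for every $C^\alpha_0$-function, $\alpha>0$, with $R^\alpha\sigma(h(\cdot/R))\to\infty$. The conjectured extension to $-1<\alpha<0$ is false, but becomes true when $C^\alpha$ is replaced by weak $L^{2/|\alpha|}$.
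\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{}
Let $\zeta_0,\zeta_1,\dots$ be independent standard complex Gaussian variables, and let
\[
F(z)=\sum_{j\ge0}\zeta_j e_j(z),\qquad e_j(z)=\frac{z^j}{\sqrt{j!}},
\]
be the Gaussian Entire Function (G.E.F.). The field $|F(z)|e^{-|z|^2/2}$ is stationary, and the zeroes of $F$ form a stationary point process of intensity $1/\pi$ with respect to the area measure $A$; see \cite{HKPV}. We prove for this process two theorems which are classical for sums of independent variables.

Throughout, $C$ and $c$ denote positive numerical constants whose values may change. We write $X\lesssim Y$ for $X\le CY$, and $X\simeq Y$ for a two-sided bound.

\subsection{Linear statistics and their high-frequency parts}
A {\em test-function} is a non-zero real function $h\in(L^1\cap L^2)(\R^2)$. Put
\[
n(h)=\sum_{F(a)=0}h(a),\qquad \overline n(h)=n(h)-\Ex n(h),\qquad \sigma(h)^2=\Ex\,\overline n(h)^2,
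\]
and let
\[
d(h)=\sup_{x\in\R}\bigl|\Pro\{\overline n(h)\le x\sigma(h)\}-\Pro\{\mathcal N\le x\}\bigr|,
\]
where $\mathcal N$ is a standard real Gaussian variable. For the dilated function $h(\cdot/R)$ we write $n(R,h)$, $\overline n(R,h)$, $\sigma(R,h)$ and $d(R,h)$.

Our results are stated in terms of the function
\[
Dh=h-k*h,\qquad k(x)=\int_0^\infty \frac{e^{-|x|^2/4s}}{4\pi s}\,e^{-s}\,{\rm d}s .
\]
Here $k$ is the radial probability density with Fourier transform $(1+4\pi^2|\la|^2)^{-1}$. Thus $Dh$ is the deviation of $h$ from its average at unit scale. The variance formula of Nazarov and Sodin \cite{NS1} gives $\sigma(h)\simeq\|Dh\|_2$.

\subsection{Earlier results and three questions}
Sodin and Tsirelson \cite{ST} proved that $n(R,h)$ is asymptotically normal as $R\to\infty$ when $h\in C^2_0$. Tsirelson \cite{Ts} treated moderate deviations for the same class. The main theorem of \cite{NS1} gives normality for $h\in C^\alpha_0$, $\alpha>0$, provided that
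\begin{equation}\label{eq_NS}
\sigma(R,h)>R^{-\alpha+\gamma}\quad\text{for some $\gamma>0$ and all large $R$},
\end{equation}
which is automatic for $\alpha>1$. The paper \cite{NS2} adds the case $\alpha=0$, that is, bounded functions with compact support.

In \cite[Section~1.4]{NS1}, Nazarov and Sodin ask whether normality holds for all $h\in C^1_0$, and whether \eqref{eq_NS} may be weakened to $R^\alpha\sigma(R,h)\to\infty$. They also conjecture that their theorem extends to compactly supported $h\in C^\alpha\cap L^2$ with $-1<\alpha<0$.

The cumulant method of \cite{NS2} was later developed for general point processes in \cite{BYY,Fe}. Krishnapur and Yogeshwaran \cite{KY} used cumulants to obtain central limit theorems for Sobolev and H\"older statistics from an integral identity for correlation functions, and Zhu and Guo \cite{ZG} verified that identity for the G.E.F. Berry--Esseen bounds for the {\em real} zeroes of Weyl polynomials appear in \cite{WLL}. To our knowledge, the three questions have remained open, and no sharp rate was known for the zeroes of $F$, even for their number in a disk.

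\subsection{The rate of normal approximation}

\begin{theorem}\label{thm_BE}
For every test-function $h$,
\[
d(h)\lesssim\frac{\|Dh\|_\infty}{\sigma(h)}\,.
\]
\end{theorem}

For $0\le\alpha\le2$, let
\[
[h]_\alpha=\sup_{x,\ y\ne0}|y|^{-\alpha}\,|h(x+y)+h(x-y)-2h(x)|.
\]
This is finite for $h\in C^\alpha_0$, and $[h]_0$ is finite for bounded $h$.

\begin{corollary}\label{cor_Holder}
For every test-function $h$, every $\alpha\in[0,2]$ and every $R>0$,
\[
d(R,h)\lesssim\frac{[h]_\alpha}{R^\alpha\sigma(R,h)}\,.
\]
\end{corollary}

So the condition $R^\alpha\sigma(R,h)\to\infty$ is indeed sufficient. A positive lower bound would not be enough. For $0<\alpha<1$, \cite[Proposition~5.2]{NS1} gives a $C^\alpha_0$-function with abnormal fluctuations for which $R^\alpha\sigma(R,h)$ has a positive limit.

\begin{corollary}\label{cor_sets}
For every Borel set $E$ of finite positive area,
\[
d(\one_E)\simeq\min\{1,\ 1/\sigma(\one_E)\}.
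\]
\end{corollary}

In particular, the order of the bound in Theorem~\ref{thm_BE} cannot be improved.

\subsection{A criterion for normality}
Now let $h_m$ be any sequence of test-functions, and put $f_m=Dh_m/\sigma(h_m)$. The Lindeberg and Feller conditions are
\begin{gather}
\int_{\{|f_m|>\gamma\}}f_m^2\dA\to0\quad\text{for every }\gamma>0,\tag{L}\\
\sup_{z\in\C}\int_{|w-z|\le1}f_m(w)^2\dA(w)\to0.\tag{F}
\end{gather}
For real $f\in L^2$ and $t\in\R$, set
\[
\Lambda_f(t)=-\frac{t^2}2+\frac1\pi\int_{\R^2}\Bigl(e^{\ii tf}-1-\ii tf+\frac{t^2f^2}2\Bigr)\dA .
\]

\begin{theorem}\label{thm_LF}
Condition {\rm (L)} holds if and only if {\rm (F)} holds and $\overline n(h_m)/\sigma(h_m)$ converges to $\mathcal N$ in distribution. Moreover, {\rm (F)} alone implies that
\begin{equation}\label{eq_LK}
\Ex\, e^{\ii t\,\overline n(h_m)/\sigma(h_m)}-e^{\Lambda_{f_m}(t)}\to0\qquad\text{for every }t\in\R.
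\end{equation}
\end{theorem}

\begin{corollary}\label{cor_Lip}
The statistics $n(R,h)$ of a test-function $h$ are asymptotically normal in each of the following cases:

\smallskip\noindent{\rm (i)} $[h]_1<\infty$; in particular, when $h$ is Lipschitz or $h\in C^1_0$;

\smallskip\noindent{\rm (ii)} $h$ belongs to weak $L^{2/|\alpha|}$ for some $\alpha\in(-1,0)$, and $R^\alpha\sigma(R,h)\to\infty$.
\end{corollary}

As in the classical theorem, the necessity of (L) is proved under (F). We do not know whether asymptotic normality can occur when (F) fails.

\subsection{Abnormal fluctuations for negative smoothness}
For $\alpha<0$, we give $C^\alpha$ its usual H\"older--Zygmund meaning: the Gaussian averages of $h$ at scale $\rho\le1$ are $O(\rho^\alpha)$. In this class the conjectured extension fails.

\begin{proposition}\label{prop_example}
There is a compactly supported test-function $h\ge0$ such that

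\smallskip\noindent{\rm (i)} the mean of $h^2$ over any disk of radius $\rho\le\frac12$ is $\lesssim\log^2(1/\rho)$, so that $h\in C^\alpha$ for all $\alpha<0$;

\smallskip\noindent{\rm (ii)} $\sigma(R,h)\gtrsim R/\sqrt{\log R}$ for large $R$;

\smallskip\noindent{\rm (iii)} $\overline n(R,h)/\sigma(R,h)\to0$ in probability along a sequence $R\to\infty$.
\end{proposition}

\subsection{Almost independence in total variation}
The almost independence developed in \cite{NSV,NS1} approximates $F$ on distant sets by independent G.E.F.'s. The approximation moves the zeroes slightly, and a rough test-function can detect an arbitrarily small move. Our main tool, Theorem~\ref{thm_surgery}, keeps the zeroes exactly in place. It has the following consequence.

\begin{theorem}\label{thm_mixing}
The joint law of the zero sets of $F$ in $\{|z|\le r\}$ and in $\{|z|\ge7r\}$ is within total variation distance $Ce^{-cr^2}$ of the product of its marginals.
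\end{theorem}

\subsection{Idea of the proofs}
We cut the Taylor series of $F$ into a head and a tail, which are independent. By solving a scalar Riemann--Hilbert problem, we build an entire function which has the zeroes of the head near the origin and the zeroes of the tail far from it. Ghosh and Peres \cite{GP} showed that the zeroes outside a disk determine the number and the sum of the zeroes inside. Accordingly, the construction needs a correction, which we make by moving the zeroes in an intermediate annulus. A nonlinear change of Gaussian variables, in the spirit of Ramer \cite{Ra}, then shows that the law of the new function has a density uniformly close to $1$ with respect to the law of $F$.

After that we apply Stein's method \cite{St}. Telescoping over growing neighbourhoods is standard for mixing sequences and fields \cite{Ti,Bo1}, and the self-bounding inequality for $d(h)$ follows Bolthausen \cite{Bo2}. The uniform density bound lets us control the concentration of $n(h)$ even on the events where the construction fails. This is why no logarithm is lost.

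\section{The variance and the random measure $\mu$}

We use three known facts. First, by \cite[Theorem~1.1]{NS1},
\begin{equation}\label{eq_var}
\sigma(R,h)^2\simeq R^2\int_{\R^2}|\widehat h(\la)|^2\min\{|\la/R|^4,1\}\dA(\la).
\end{equation}
Hence $\sigma(h)\simeq\|Dh\|_2\le\|h\|_2$, and $\sigma(R,h)=o(R)$ as $R\to\infty$. Second, the variance of $\int g\log|F|\dA$ is $\lesssim\|g\|_2^2$ for compactly supported $g$ \cite[Remark~2.4]{NS1}. Third, the two-point correlation function of the zeroes is bounded \cite[Theorem~1.3]{NS2}.

For an entire function $G\not\equiv0$, let $n_G$ be the counting measure of its zeroes. Put
\[
G^*(z)=|G(z)|e^{-|z|^2/2},\qquad U_G=\log G^*-\Ex\log|\zeta_0|,
\]
and introduce the measures
\[
\mu_G=n_G-\Bigl(\frac1\pi+\frac{U_G}{2\pi}\Bigr)A,\qquad \nu_G=n_G+(1+|U_G|)A .
\]
Then $|\mu_G|\le\nu_G$ and $A\le\nu_G$. We drop the subscript when $G=F$, and write $\mu(f)=\int f\,{\rm d}\mu$. The pair $(\mu,\nu)$ is stationary, and the facts above give
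\begin{equation}\label{eq_muL2}
\Ex\mu(f)=0,\qquad \Ex\mu(f)^2\lesssim\|f\|_2^2,\qquad f\in L^1\cap L^2 .
\end{equation}
The next lemma is a form of the separation of frequencies used in \cite[Section~4.2]{NS1}.

\begin{lemma}\label{lem_mu}
For every test-function $h$, we have $\overline n(h)=\mu(Dh)$ almost surely.
\end{lemma}

\begin{pf}{Lemma~\ref{lem_mu}}
Since $\frac1{2\pi}\Delta U=n-\frac1\pi A$, we have $\overline n(g)=\frac1{2\pi}\int U\Delta g\dA$ for $g\in C_0^\infty$. By approximation, the same holds for Schwartz functions. If $h\in C^\infty_0$, then $g=k*h$ is a Schwartz function with $\Delta g=-Dh$. Therefore $\overline n(h)=\overline n(Dh)+\overline n(g)=\mu(Dh)$. Both sides are continuous maps from $L^1(\R^2)$ to $L^1(\Pro)$, which gives the general case.
\end{pf}

Call a real Borel function $f$ {\em normalized} if it has compact support, $\Ex\mu(f)^2=1$, and $\|f\|_2\le C_0$, where $C_0$ is a large numerical constant. By \eqref{eq_var} and \eqref{eq_muL2}, the function $f=Dh/\sigma(h)$ is the $L^2$-limit of normalized functions $c_Nf\one_{\{|z|\le N\}}$ with $c_N\to1$. Both $\mu(f)\in L^2(\Pro)$ and $\Lambda_f(t)$ depend continuously on $f$ in the $L^2$-norm. Thus it suffices to prove Theorem~\ref{thm_BE} and relation \eqref{eq_LK} for the variables $W=\mu(f)$ with normalized $f$.

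\section{Almost independence}

Let $r$ be large. We split an entire function $F=\sum\zeta_je_j$ into its {\em head} and {\em tail},
\[
p=\sum_{j<16r^2}\zeta_je_j,\qquad q=\sum_{j\ge16r^2}\zeta_je_j .
\]
Put $\eta=e^{-r^2/10}$, $\eps=e^{-r^2/2}$, and
\[
\theta(F)=\max\Bigl\{\sup_j\frac{|\zeta_j|}{\max(r,\sqrt j)},\ \max_{|z|=2r}\frac{\eta}{p^*(z)},\ \max_{|z|=6r}\frac\eta{q^*(z)}\Bigr\}.
\]
An upper bound on $\theta$ amounts to a condition on $p$ and a separate condition on $q$. By $\|G\|$ we denote the $\ell^2$-norm of the coefficients of $G$ in the basis $(e_j)$. Note that $G^*\le\|G\|$ everywhere.

We say that $G$ and $G_1$ are {\em $\eps$-close inside} if $\bigl|\log|G/G_1|\bigr|\le\eps$ for $|z|\le r$. They are {\em $\eps$-close outside} if $\bigl|\log|G/G_1|\bigr|\le\eps|z|^{-3}$ for $|z|\ge7r$. In either case, the two functions have exactly the same zeroes in the region concerned.

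\begin{theorem}\label{thm_surgery}
For every sufficiently large $r$, there is a measurable map $F\mapsto\widetilde F$ of entire functions with the following properties.

\smallskip\noindent{\rm (a)} If $F$ is a G.E.F., then the law of $\widetilde F$ has a density with respect to the law of $F$, and this density lies in $[e^{-\eps},e^\eps]$.

\smallskip\noindent{\rm (b)} $\|\widetilde F-F\|\le\eps$.

\smallskip\noindent{\rm (c)} If $\theta(F)\le2$, then $\widetilde F$ is $\eps$-close to $p$ inside and $\eps$-close to $q$ outside.
\end{theorem}

We begin with the properties of $\theta$.

\begin{lemma}\label{lem_theta}
Let $r$ be sufficiently large.

\smallskip\noindent{\rm (i)} The function $\min(\theta,10)$ is $100\eta^{-1}$-Lipschitz with respect to $\|\cdot\|$.

\smallskip\noindent{\rm (ii)} If $\theta(F)\le10$, then $p^*+q^*\lesssim(r+|z|)^2$ everywhere,
\[
q^*\le e^{-r^2}\ \text{ for }|z|\le2r,\qquad p^*\le e^{-r^2}|z|^{-7}\ \text{ for }|z|\ge6r,
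\]
and $\nu_F\{|z|\le10r\}\lesssim r^4$.

\smallskip\noindent{\rm (iii)} For a G.E.F., $\Pro\{\theta>\frac14\}\le e^{-r^2/20}$.
\end{lemma}

\begin{pf}{Lemma~\ref{lem_theta}}
Part (i) holds because $x\mapsto\min(\eta/x,10)$ is $100\eta^{-1}$-Lipschitz and $G^*\le\|G\|$.

The inequalities $j!\ge(j/e)^j$ and $\log x\le x-1$ give
\begin{equation}\label{eq_ej}
e_j^*(z)\le e^{-(|z|-\sqrt j)^2/2}.
\end{equation}
Summing over $j$, we get the three pointwise bounds in (ii). They show that $F^*\ge\eta/20$, and hence $|F|\ge1$, on the circle $|z|=2r$. They also show that $\log|F|\lesssim r^2$ for $|z|\le30r$. Let $B$ be the disk of radius $12r$ centered at the point $2r$. Jensen's formula gives $n_F(B)\lesssim r^2$. The sub-mean value inequality gives $\int_B\log^-|F|\le\int_B\log^+|F|\lesssim r^4$. This proves (ii).

Outside an event of probability $\lesssim r^2e^{-r^2/16}$, we have $|\zeta_j|\le\frac14\max(r,\sqrt j)$ for all $j$. By \eqref{eq_ej}, $p^*$ is then $r^C$-Lipschitz along the circle $|z|=2r$. If its minimum there is below $4\eta$, then $p^*<5\eta$ at one of $r^C/\eta$ fixed equidistant points. At each such point, $p(z)e^{-|z|^2/2}$ is a complex Gaussian variable of variance at least $\frac12$, so this has probability $\lesssim\eta^2$. The union bound contributes $r^C\eta$. The same argument applies to $q$ on $|z|=6r$, and (iii) follows.
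\end{pf}

\begin{pf}{Theorem~\ref{thm_surgery}}
In this proof, $\tau$ stands for quantities of the form $r^Ce^{-9r^2/10}$. In the first three steps we assume that $\theta(F)\le10$.

\smallskip\noindent{\em Step 1: gluing.}
By Lemma~\ref{lem_theta}, $|q/p|\le\tau$ on $|z|=2r$, and $|p/q|\le\tau$ on $|z|=6r$. Using the principal branch of the logarithm, put
\[
w(z)=\frac1{2\pi\ii}\oint_{|x|=2r}\frac{\log(F/p)(x)}{x-z}\,{\rm d}x-\frac1{2\pi\ii}\oint_{|x|=6r}\frac{\log(F/q)(x)}{x-z}\,{\rm d}x .
\]
Both logarithms are analytic near their circles. The inner boundary value of $w$ exceeds the outer one by $\log(F/p)$ on the first circle, and by $-\log(F/q)$ on the second. Hence the three functions
\[
pe^w\ \ (|z|<2r),\qquad Fe^w\ \ (2r<|z|<6r),\qquad qe^w\ \ (|z|>6r)
\]
are restrictions of a single entire function.

\smallskip\noindent{\em Step 2: correction at infinity.}
Let $a_1,\dots,a_N$ be the zeroes of $F$ in the annulus $2r<|z|<6r$, repeated according to multiplicity. By Rouch\'e's theorem, $F$ has as many zeroes in $\{|z|<6r\}$ as $q$, that is, at least $16r^2$. Jensen's formula for the radii $2r$ and $3r$ gives
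\[
n_F\{|z|\le2r\}\log\tfrac32\le\bigl(\tfrac92-2+\tfrac1{10}\bigr)r^2+C\log r\le3r^2 .
\]
Thus $8r^2\le N\lesssim r^4$. For $1\le m\le6$, let
\[
s_m(z)=\binom Nm^{-1}\sum_{i_1<\dots<i_m}\frac1{(z-a_{i_1})\cdots(z-a_{i_m})}\,.
\]
At infinity, $s_m=z^{-m}+O(z^{-m-1})$. The coefficients of $z^{-1},\dots,z^{-6}$ are bounded by $r^C$ for each $s_m$, and by $\tau$ for $e^{-w}-1$. Solving a triangular system with unit diagonal, we find unique $c_1,\dots,c_6$ such that
\[
\omega:=e^w\Bigl(1+\sum_{m=1}^6c_ms_m\Bigr)=1+O(z^{-7}),\qquad z\to\infty,
\]
and these satisfy $|c_m|\le\tau$. Let $F^\sharp$ equal $p\omega$, $F\omega$ and $q\omega$ in the three regions. The poles of $s_m$ are cancelled by the zeroes of $F$, so $F^\sharp$ is entire.

\smallskip\noindent{\em Step 3: the coefficients of $F^\sharp-F$.}
Call a radius {\em admissible} if it differs by at least $r^{-5}$ from $2r$, from $6r$, and from each $|a_i|$. Every interval of length $1$ in $[0,\infty)$ contains such a radius. When $|z|$ is admissible,
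\begin{equation}\label{eq_omega}
|\omega(z)-1|\le\tau(1+|z|)^{-7}.
\end{equation}
For $|z|\le7r$, this follows from $|w|\le\tau$ and $|s_m|\le r^{30}$. For $|z|\ge7r$, apply the maximum principle to $z^7(\omega-1)$.

Together with Lemma~\ref{lem_theta}(ii), this yields $(F^\sharp-F)^*\le\tau(1+|z|)^{-5}$ on admissible circles. Write $F^\sharp-F=\sum b_je_j$. By Stirling's formula, $e_j^*(z)\gtrsim(1+j)^{-1/4}$ when $\sqrt j+1\le|z|\le\sqrt j+2$. Cauchy's inequality on an admissible circle in this range gives
\begin{equation}\label{eq_bj}
|b_j(F)|\le\tau(1+j)^{-2}.
\end{equation}

Now let $\theta(F)\le5$ and $\|G\|=1$. For complex $\la$ with $|\la|<\eta/20$, we have $\theta(F+\la G)<10$, and $b_j(F+\la G)$ is holomorphic in $\la$. Indeed, $w$ is holomorphic in $\la$. No zero crosses the two circles, so $N$ is constant and the symmetric functions of the $a_i$ are holomorphic. Hence so are $s_m$ and $c_m$. By \eqref{eq_bj} and Cauchy's inequality, the derivative of $b_j(F+\la G)$ at $\la=0$ is at most $\tau\eta^{-1}(1+j)^{-2}$ in modulus.

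\smallskip\noindent{\em Step 4: change of variables.}
Put $\xi_j=\min(1,3-\theta)\,b_j$ if $\theta\le3$, and $\xi_j=0$ otherwise. Define
\[
\widetilde F=\sum_{j\ge0}(\zeta_j+\xi_j)e_j .
\]
Let $\eps'=e^{-7r^2/10}$. By Step~3 and Lemma~\ref{lem_theta}(i), both $\sup|\xi_j|$ and the Lipschitz constant of $\xi_j$ with respect to $\|\cdot\|$ are at most $\eps'(1+j)^{-2}$. This gives (b). If $\theta\le2$, then $\widetilde F=F^\sharp$, and (c) follows from \eqref{eq_omega}.

To prove (a), fix $J$ and freeze all $\zeta_j$ with $j>J$. The map $(\zeta_j)_{j\le J}\mapsto(\zeta_j+\xi_j)_{j\le J}$ is the identity plus a contraction. It is therefore a bi-Lipschitz bijection of $\C^{J+1}$. The trace norm of the real differential of the contraction is at most the sum of the norms of its rows, which is $\lesssim\eps'$. So the Jacobian equals $e^{O(\eps')}$ almost everywhere. Also, $\xi_j=0$ unless $|\zeta_j|\le3\max(r,\sqrt j)$, whence
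\[
\sum_j\bigl||\zeta_j+\xi_j|^2-|\zeta_j|^2\bigr|\lesssim r\eps' .
\]
Thus the image of the standard Gaussian measure on $\C^{J+1}$ has a density in $[e^{-\eps},e^\eps]$ with respect to that measure. Integrating over the frozen coefficients, we get
\[
e^{-\eps}\Pro\{F\in S\}\le\Pro\{\widetilde F\in S\}\le e^\eps\Pro\{F\in S\}
\]
for all sets $S$ determined by finitely many coefficients. The monotone class theorem extends this to all measurable $S$.
\end{pf}

\begin{pf}{Theorem~\ref{thm_mixing}}
We may assume that $r$ is large. By (a), (c) and Lemma~\ref{lem_theta}(iii), the joint law is within $Ce^{-r^2/20}$ of the joint law of the inner zeroes of $p$ and the outer zeroes of $q$. The latter is a product measure. Passing to the product of the true marginals at most triples the distance.
\end{pf}

\section{Covariances and weighted moments}

\subsection{A coupling}\label{sub_coupling}
Let $F=p+q$ and $F^\circ=p^\circ+q^\circ$ be independent G.E.F.'s. Let $G$, $G_1$, $G_2$ be the images of $F$, $p+q^\circ$, $p^\circ+q$ under the map of Theorem~\ref{thm_surgery}. Put
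\[
\Omega_1=\{\theta(p+q^\circ)\le2\},\qquad\Omega_2=\{\theta(p^\circ+q)\le2\}.
\]
The pairs $(G_1,\Omega_1)$ and $(G_2,\Omega_2)$ are independent, and
\[
\Omega:=\Omega_1\cap\Omega_2=\{\theta(F)\le2\}\cap\{\theta(F^\circ)\le2\}.
\]
On $\Omega$, the function $G$ is $2\eps$-close to $G_1$ inside and to $G_2$ outside. By (b) and Lemma~\ref{lem_theta}(i),
\begin{equation}\label{eq_slack}
\theta(\widetilde F)\le1\ \Longrightarrow\ \theta(F)\le2\ \Longrightarrow\ \theta(\widetilde F)\le3 .
\end{equation}

We say that a measurable functional $\Phi$ on entire functions is {\em inner with majorant} $\widehat\Phi$ if $|\Phi|\le\widehat\Phi$ and
\[
|\Phi(G)-\Phi(G_1)|\le\eps\,\widehat\Phi(G)
\]
for any two functions $G,G_1$ that are $2\eps$-close inside. {\em Outer} functionals are defined in the same way. The majorants may depend on the whole function. Put
\[
\beta=e^{-r^2/20}+\one_{\{\theta>1\}},\qquad \Cov(\Phi,\Psi)=\Ex[\Phi\Psi]-\Ex\Phi\,\Ex\Psi .
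\]

\begin{lemma}\label{lem_cov}
If $\Phi$ is inner and $\Psi$ is outer, then
\[
|\Cov(\Phi,\Psi)|\lesssim\Ex[\beta\widehat\Phi\widehat\Psi]+\Ex[\beta\widehat\Phi]\,\Ex\widehat\Psi+\Ex\widehat\Phi\,\Ex[\beta\widehat\Psi].
\]
\end{lemma}

\begin{pf}{Lemma~\ref{lem_cov}}
By (a) and \eqref{eq_slack}, every integrable functional $\Xi$ satisfies
\begin{equation}\label{eq_transfer}
\bigl|\Ex\,\Xi(F)-\Ex[\Xi(\widetilde F);\,\theta(F)\le2]\bigr|\lesssim\Ex[\beta|\Xi|].
\end{equation}
Since $F^\circ$ is independent of $F$ and $\Pro\{\theta(F^\circ)>2\}\le e^{-r^2/20}$, we get
\[
\Ex[\Phi\Psi]=\Ex[\Phi(G)\Psi(G);\Omega]+O\bigl(\Ex[\beta\widehat\Phi\widehat\Psi]\bigr).
\]
Replacing $\Phi(G)\Psi(G)$ by $\Phi(G_1)\Psi(G_2)$ costs $O(\eps\,\Ex[\widehat\Phi\widehat\Psi])$. The resulting expectation equals $\Ex[\Phi(G_1);\Omega_1]\,\Ex[\Psi(G_2);\Omega_2]$. It remains to apply \eqref{eq_transfer} to each factor.
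\end{pf}

\subsection{Prescribing a zero}
Let $Q=[-\frac12,\frac12)^2$.

\begin{lemma}\label{lem_Palm}
If $g\ge0$ vanishes outside $Q$, and $\Xi\ge0$ is a measurable functional, then
\[
\Ex[\nu(g)\,\Xi(F)]\lesssim\|g\|_1\Bigl(\Ex\,\Xi(F)^2+\sup_{z\in Q}\Ex\,\Xi(F-F(z))^2\Bigr)^{1/2}.
\]
In particular, $\Ex[\nu(g);\,\theta>\frac12]\lesssim e^{-cr^2}\|g\|_1$.
\end{lemma}

\begin{pf}{Lemma~\ref{lem_Palm}}
For the absolutely continuous part of $\nu$, this is the Cauchy--Schwarz inequality. For the atomic part, condition on $F_0=F-\zeta_0$ and substitute $\zeta_0=-F_0(z)$. The area formula gives
\[
\Ex[n(g)\,\Xi(F)]=\frac1\pi\int g(z)\,\Ex\bigl[|F'(z)|^2e^{-|F_0(z)|^2}\,\Xi(F-F(z))\bigr]\dA(z),
\]
and Cauchy--Schwarz applies again.

For the last assertion, note that $\theta(F)\le\frac14$ and $|F(z)|\le r/4$ imply $\theta(F-F(z))\le\frac12$. Indeed, the constant coefficient stays at most $r/2$ in modulus, the tail is unchanged, and $p^*$ changes by at most $re^{-2r^2}\le\eta$ on the circle of radius $2r$. Now use Lemma~\ref{lem_theta}(iii).
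\end{pf}

\subsection{Weighted moments}
Fix a large numerical $r_0$ and put $r_l=10^lr_0$. For $l\ge0$, we write $\theta_l,\eta_l,\eps_l,\beta_l$ for the objects defined with $r=r_l$, and we set $\beta_{-2}=\beta_{-1}=1$. Let
\[
B_0=Q,\qquad B_l=\{|z|\le r_l\}\quad(l\ge1).
\]
Let $f$ be normalized and $W=\mu(f)$. We treat two settings at once.

\smallskip\noindent{\bf (A)} $|f|\le\delta\le1$, and $H\colon\R\to(0,\infty)$ satisfies $H(x+y)\le(1+|y|/\delta)^2H(x)$.

\smallskip\noindent{\bf (B)} No pointwise bound on $f$ is assumed, and we put $\delta=1$, $H\equiv1$.

\smallskip
Define the weighted expectation $\Ex_HZ=\Ex[Z\,H(W)]/\Ex H(W)$. Since $H\equiv1$ is always allowed, the estimates for $\Ex_H$ below also hold for $\Ex$.

\begin{lemma}\label{lem_weight}
Let $l\ge0$, $M=\nu(B_{l+2})$, and $\beta\in\{\beta_{l-2},\beta_l\}$. If $g\ge0$ vanishes outside $Q$, then
\[
\Ex_H[M^{10}\nu(g)]\lesssim r_l^C\|g\|_1,\qquad \Ex_H[\beta M^{10}\nu(g)]\lesssim e^{-cr_l^2}\|g\|_1 .
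\]
Moreover, $\Ex_H\nu(g)\lesssim\|g\|_1$ for every $g\ge0$ on $\R^2$.
\end{lemma}

\begin{pf}{Lemma~\ref{lem_weight}}
We claim that, for $0\le m<s$,
\begin{align}
\Ex_H[\nu(g);\ \theta_s\le1]&\lesssim r_s^8\,\|g\|_1,\label{eq_w1}\\
\Ex_H[\nu(g);\ \theta_s\le1<\theta_m]&\lesssim r_s^8\,e^{-cr_m^2}\|g\|_1.\label{eq_w2}
\end{align}
Use the coupling of Section~\ref{sub_coupling} with $r=r_s$. By (a), \eqref{eq_slack}, and the bound $\Pro\{\theta_s(F^\circ)\le2\}\ge\frac12$,
\begin{multline*}
\Ex[\nu(g)H(W);\ \theta_s\le1<\theta_m]\\
\lesssim\Ex\bigl[\nu_G(g)H(\mu_G(f));\ \Omega,\ \theta_s(G)\le1<\theta_m(G)\bigr].
\end{multline*}
We make three observations on the last event.

First, $\nu_G(g)\le2\nu_{G_1}(g)$, because $G$ and $G_1$ are close inside.

Second, $H(\mu_G(f))\lesssim r_s^8H(\mu_{G_2}(f))$. This is trivial in setting (B). In setting (A), closeness outside, \eqref{eq_slack} and Lemma~\ref{lem_theta}(ii) give
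\[
|\mu_G(f)-\mu_{G_2}(f)|\le\delta\,(\nu_G+\nu_{G_2})\{|z|\le7r_s\}+C\delta\eps_s\lesssim\delta r_s^4 .
\]

Third, $\theta_m(G_1)>\frac12$. Suppose not. By (b), $G-G_1$ differs from $q-q^\circ$ by a function of norm at most $2\eps_s$. So for $j<16r_s^2$, the $j$-th coefficient of $G$ is at most $\max(r_m,\sqrt j)$ in modulus. For larger $j$, the same bound follows from $\theta_s(G)\le1$. Next, split $G-G_1$ into its head and tail at scale $r_m$. In the disk $|z|\le6r_m$, each of them, multiplied by $e^{-|z|^2/2}$, has modulus at most $2\eps_s+2e^{-r_s^2}\le\eta_m$. Hence the lower bounds $2\eta_m$ for $G_1$ on the two circles give the lower bounds $\eta_m$ for $G$. Thus $\theta_m(G)\le1$, a contradiction.

By the independence of $G_1$ and $G_2$, and by (a), our expectation is therefore
\[
\lesssim r_s^8\,\Ex[\nu(g);\,\theta_m>\tfrac12]\ \Ex H(W).
\]
Lemma~\ref{lem_Palm} now gives \eqref{eq_w2}. Omitting the third observation, we get \eqref{eq_w1}.

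Partition the probability space according to the first index $s\ge l+2$ with $\theta_s\le1$. This index is almost surely finite, and $M\lesssim r_s^4$. For $s>l+2$, apply \eqref{eq_w2} with $m=s-1$. These values of $s$ contribute $\lesssim e^{-cr_l^2}\|g\|_1$ in total. For $s=l+2$, apply \eqref{eq_w2} with $m=l$ or $m=l-2$ to the indicator in $\beta$, and \eqref{eq_w1} to the remaining terms. This proves the first two estimates. (When $\beta=1$ by convention, $r_l$ is a constant and the two estimates coincide.)

For the last estimate, cut $g$ into pieces supported on unit squares and use the case $l=0$. This is legitimate because $(\mu,\nu)$ is stationary and the assumptions on $f$ are translation invariant.
\end{pf}

\section{The rate of approximation. Proof of Theorem~\ref{thm_BE}}

\subsection{An expansion around one square}\label{sub_exp}
We complete the two settings by choosing functions $\phi$ and $\vartheta$.

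\smallskip\noindent{\bf (A)} $\phi'$ is bounded and locally Lipschitz, $|\phi''|\le H$ a.e., and $\vartheta(x)=x$.

\smallskip\noindent{\bf (B)} $\phi(x)=e^{\ii tx}$ with $|t|\le t_0$, and $\vartheta(x)=\int_0^xe^{\ii ty}\,{\rm d}y$. In this setting, constants may depend on $t_0$.

\smallskip
Let $X=\mu(f\one_Q)$, $V_{-1}=W$, and $V_l=\mu(f\one_{\C\setminus B_l})$ for $l\ge0$. Put
\begin{gather*}
Y_0=\vartheta(X),\qquad Y_l=V_{l-1}-V_l\quad(l\ge1),\qquad S_l=Y_0+\dots+Y_l,\\
\cR_l=\phi(V_{l-1})-\phi(V_l)-Y_l\,\phi'(V_{l+1}),\qquad T_l=\phi'(V_{l+1})-\phi'(V_{l+2}).
\end{gather*}
Since $f$ has compact support, $V_l=0$ for large $l$. Hence
\[
\phi(W)-\phi(0)=\sum_{l\ge0}\bigl(\cR_l+Y_l\phi'(V_{l+1})\bigr),\qquad \phi'(V_{l+1})-\phi'(0)=\sum_{m\ge l}T_m .
\]
Multiply the first identity by $X$ and take expectations. Using $\Ex X=0$ and the second identity, we obtain
\begin{equation}\label{eq_exp}
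\Ex[X\phi(W)]=\Ex\bigl[X(W+\vartheta(X)-X)\bigr]\,\Ex\phi'(W)+\sum_{l\ge0}\mathcal E_l,
\end{equation}
where
\[
\mathcal E_l=\Ex[X\cR_l]+\Cov(XS_l,T_l)+\Ex[XY_l]\ \Ex[\phi'(V_{l+1})-\phi'(W)].
\]
Let $a_l^2=\int_{B_{l+2}}f^2\dA$.

\begin{lemma}\label{lem_error}
In both settings, $|\mathcal E_l|\lesssim\delta\,e^{-cr_l^2}a_l^2\ \Ex H(W)$.
\end{lemma}

\begin{pf}{Lemma~\ref{lem_error}}
Put $M=\nu(B_{l+2})\ge1$, $u=\nu(f^2\one_Q)^{1/2}$ and $v=\nu(f^2\one_{B_{l+2}})^{1/2}$. Apply Lemma~\ref{lem_weight} with $g=f^2\one_Q$ or $g=\one_Q$, and use its last estimate for $v^2$. By Cauchy--Schwarz, for $i,j\in\{0,1\}$ and $\beta\in\{\beta_{l-2},\beta_l\}$,
\begin{equation}\label{eq_mom}
\Ex_H[M^5u^iv^j]\lesssim r_l^Ca_l^{i+j},\qquad \Ex_H[\beta M^5u^iv^j]\lesssim e^{-cr_l^2}a_l^{i+j}.
\end{equation}
The same holds with $\Ex$ in place of $\Ex_H$.

Next, we check the following majorants, up to constant factors. The types in the second and third rows are asserted only for $l\ge2$.
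\[
\begin{array}{lll}
\text{functional}\quad&\text{majorant}&\text{type}\\[2pt]
X&Mu&\text{inner at every scale}\\
Y_l&Mv&\text{outer at scale }r_{l-2}\\
\cR_l&\delta M^4vH(W)\quad&\text{outer at scale }r_{l-2}\\
XS_l&Muv&\text{inner at scale }r_l\\
T_l&\delta M^3H(W)&\text{outer at scale }r_l
\end{array}
\]
By Cauchy--Schwarz, $|X|\le M^{1/2}u$ and $|Y_l|,|S_l|\le M^{1/2}v$. In setting (A), the variables $V_j$ with $j\le l+2$ lie within $\delta M$ of $W$, and $|\phi''|\lesssim M^2H(W)$ within distance $C\delta M$ of $W$. In setting (B), $\phi'$ and $\phi''$ are bounded. Furthermore,
\begin{equation}\label{eq_R}
\cR_l=Y_l\int_0^1\bigl[\phi'(V_l+sY_l)-\phi'(V_{l+1})\bigr]\,{\rm d}s,
\end{equation}
except for $l=0$ in setting (B), where
\begin{equation}\label{eq_R0}
\cR_0=Y_0\,[\phi'(V_0)-\phi'(V_1)].
\end{equation}
This gives the size bounds in the table. It also gives $|\phi'(V_{l+1})-\phi'(W)|\lesssim\delta M^3H(W)$.

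Now pass to a function that is $2\eps$-close in the sense listed in the table. The relevant zeroes do not move, so only the potential term of $\mu$ changes. Since $A\le\nu$ and $\vartheta$ is $1$-Lipschitz, $X$ changes by $\lesssim\eps M^{1/2}u$, while $Y_l$ and $S_l$ change by $\lesssim\eps M^{1/2}v$. Each $V_j$ entering an outer functional changes by
\[
\lesssim\eps\int_{|z|\ge1}|f|\,|z|^{-3}\dA\lesssim\eps\delta .
\]
With \eqref{eq_R} and the bound on $\phi''$, this verifies the types.

Apply Lemma~\ref{lem_cov} to the pairs $(X,\cR_l)$, $(XS_l,T_l)$ and $(X,Y_l)$, and use \eqref{eq_mom}. The first two covariances are $\lesssim\delta e^{-cr_l^2}a_l^2\,\Ex H(W)$, and the third is $\lesssim e^{-cr_l^2}a_l^2$. For $l=0,1$, these estimates follow from the size bounds alone. Finally, $\Ex|\phi'(V_{l+1})-\phi'(W)|\lesssim\delta r_l^C\,\Ex H(W)$ by \eqref{eq_mom}. Since $\Ex X=0$, the lemma follows.
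\end{pf}

\subsection{Summing over the squares}
By stationarity, the same expansion can be made around each translate of $Q$ by a point of $\mathbb Z^2$. We write $\sum_Q$ for the sum over these squares. Then
\begin{equation}\label{eq_sum}
\sum_QX=W,\qquad \sum_Qa_l^2\lesssim r_l^2\|f\|_2^2\lesssim r_l^2 .
\end{equation}
Since $\Ex W^2=1$, identity \eqref{eq_exp} and Lemma~\ref{lem_error} give, in setting (A),
\begin{equation}\label{eq_Stein}
\bigl|\Ex[W\phi(W)-\phi'(W)]\bigr|\lesssim\delta\,\Ex H(W).
\end{equation}

\subsection{End of the proof}
Let $\delta=\|f\|_\infty$, and let $d$ be the Kolmogorov distance between $W$ and $\mathcal N$. We may assume that $\delta\le1$. Fix $x_0\in\R$ and $\la\ge\delta$. Let $\psi$ equal $1$ on $(-\infty,x_0]$, vanish on $[x_0+\la,\infty)$, and be linear in between. The Stein equation
\[
\phi'(x)-x\phi(x)=\psi(x)-\Ex\psi(\mathcal N)
\]
has a solution with $|\phi|\le\sqrt{\pi/2}$ and $|\phi'|\le2$ \cite[Lemma~2.4]{CGS}. Since $\phi''=\phi+x\phi'+\psi'$, we are in setting (A) with
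\[
H(x)=4(1+|x|)+\frac4\la\Bigl(1+\frac{|x-x_0|}\la\Bigr)^{-2}.
\]
The variable $W$ falls in any interval of length $\la$ with probability at most $\la+2d$. Therefore $\Ex H(W)\lesssim1+d/\la$, and \eqref{eq_Stein} yields
\[
|\Ex\psi(W)-\Ex\psi(\mathcal N)|\le C_1\delta(1+d/\la)
\]
with a numerical constant $C_1\ge1$. As $x_0$ is arbitrary, $d\le\la+C_1\delta(1+d/\la)$. Choosing $\la=2C_1\delta$, we get $d\le6C_1\delta$. This proves Theorem~\ref{thm_BE}.\hfill$\Box$

\subsection{Corollaries}
Let $k_R=R^2k(R\,\cdot)$ and $D_Rh=h-k_R*h$. Then $D[h(\cdot/R)]=(D_Rh)(\cdot/R)$, and in particular $\sigma(R,h)\simeq R\|D_Rh\|_2$.

\begin{pf}{Corollary~\ref{cor_Holder}}
The density $k$ is even and has a finite second moment. Hence
\[
|D_Rh(x)|\le\frac12\int|h(x+y)+h(x-y)-2h(x)|\,k_R(y)\dA(y)\lesssim[h]_\alpha R^{-\alpha},
\]
and Theorem~\ref{thm_BE} applies.
\end{pf}

\begin{pf}{Corollary~\ref{cor_sets}}
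The upper bound holds because $|D\one_E|\le1$. Since $n(\one_E)$ is an integer, the distribution function of its normalization is constant on some open subinterval of $[0,1]$ of length $\frac12\min\{1,1/\sigma(\one_E)\}$. This gives the lower bound.
\end{pf}

\section{The criterion for normality. Proof of Theorem~\ref{thm_LF}}

We work in setting (B), with the notation of Section~\ref{sub_exp}. Let $a^2=\int_Qf^2\dA$, and let $\kappa$ be the supremum of $a$ over all lattice squares. Condition (F) means that $\kappa\to0$. The terms $o(1)$ below refer to this limit, and are uniform in normalized $f$ and in $|t|\le t_0$. For random variables, $\|\cdot\|_s$ is the norm in $L^s(\Pro)$.

\subsection{The error terms}

\begin{lemma}\label{lem_small}
We have $\sum_Q\sum_{l\ge0}|\mathcal E_l|=o(1)$.
\end{lemma}

\begin{pf}{Lemma~\ref{lem_small}}
By Lemma~\ref{lem_error} and \eqref{eq_sum}, $\sum_Q|\mathcal E_l|\lesssim r_l^2e^{-cr_l^2}$. So it suffices to show that $|\mathcal E_l|\le o(1)\,a_l^2$ for each fixed $l$. We let the constants depend on $l$; thus $a\le a_l\lesssim\kappa$. Put
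\[
X'=\nu(|f|\one_Q),\qquad Y'=\nu(|f|\one_{B_{l+2}\setminus Q}),\qquad \Xi=\min(Y',1).
\]
The bound $\sigma(g)\lesssim\|g\|_2$ gives $\|X'\|_2\lesssim a$ and $\|Y'\|_2\lesssim a_l$. By \eqref{eq_R} and \eqref{eq_R0}, both $|X\cR_l|$ and $|XS_lT_l|$ are $\lesssim X'(X'+Y')\,\Xi$. The products of expectations occurring in $\mathcal E_l$ are $\lesssim a_l^3$. Hence
\[
|\mathcal E_l|\lesssim a_l\|X'\Xi\|_2+a_l^3 .
\]
With $M$ and $u$ as before, Lemma~\ref{lem_weight} gives
\[
\|X'\Xi\|_2^2\le\Ex[Mu^2\Xi]\le\bigl(\Ex[M^2u^2]\ \Ex[u^2\Xi]\bigr)^{1/2}\lesssim a\,\bigl(\Ex[u^2\Xi]\bigr)^{1/2}.
\]

It remains to prove that $\Ex[u^2\Xi]\lesssim a^2a_l^{1/2}$. Since $\Xi^2\le Y'$, this follows from Lemma~\ref{lem_Palm} once we know that $\Ex Y'(F-F(z))\lesssim a_l$ for $z\in Q$. Write $F(w)-F(z)=(w-z)K_z(w)$. The Gaussian analytic function $K_z$ has variance at least $1$, and this variance is smooth in $(z,w)$. Hence $\Ex\bigl|\log|K_z(w)|\bigr|$ is bounded on $Q\times B_{l+2}$. So is the intensity $\frac1{4\pi}\Delta_w\log\Ex|K_z(w)|^2$ of the zeroes of $K_z$ \cite[Section~2.4]{HKPV}. The zero at $z$ lies in $Q$ and does not contribute to $Y'$. Therefore
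\[
\Ex Y'(F-F(z))\lesssim\int_{B_{l+2}}|f(w)|\bigl(1+\bigl|\log|w-z|\bigr|\bigr)\dA(w)\lesssim a_l,
\]
as required.
\end{pf}

\subsection{The main term}
Let $\varrho(x)=\ii tx(\vartheta(x)-x)=x(e^{\ii tx}-1-\ii tx)$.

\begin{lemma}\label{lem_main}
We have $\Ex\varrho(X)=\frac1\pi\int_Q\varrho(f)\dA+O(a^{5/2})$.
\end{lemma}

\begin{pf}{Lemma~\ref{lem_main}}
Let $x_1,x_2,\dots$ be the values of $f$ at the zeroes in $Q$. Then $X=\sum x_i+Z$, where $\|Z\|_4\lesssim\int_Q|f|\le a$. Since $|\varrho'(x)|\lesssim\min(x^2,|x|)\le|x|^{3/2}$, H\"older's inequality gives
\[
\Ex\bigl|\varrho(X)-\varrho({\textstyle\sum}x_i)\bigr|\lesssim\|Z\|_4\|X'\|_2^{3/2}\lesssim a^{5/2}.
\]
The derivative of $e^{\ii tx}-1-\ii tx$ is $\lesssim\min(|x|,1)$ in modulus. Therefore
\begin{align*}
\bigl|\varrho({\textstyle\sum}x_i)-{\textstyle\sum}\varrho(x_i)\bigr|
&\lesssim\min(X',1)\sum_{i\ne j}|x_ix_j|\\
&\le\min(X',1)\,n(Q)\Bigl(\sum_{i\ne j}x_i^2x_j^2\Bigr)^{1/2}.
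\end{align*}
Here $\|\min(X',1)\|_4\lesssim a^{1/2}$, and $\|n(Q)\|_4\lesssim1$ by Lemma~\ref{lem_weight}. As the two-point function is bounded, $\Ex\sum_{i\ne j}x_i^2x_j^2\lesssim a^4$. So this difference also has expectation $\lesssim a^{5/2}$. Finally, $\Ex\sum\varrho(x_i)=\frac1\pi\int_Q\varrho(f)\dA$.
\end{pf}

\subsection{End of the proof}
Let $\chi(t)=\Ex e^{\ii tW}$. Sum \eqref{eq_exp} over the squares and apply the last two lemmas. Since $\sum_Qa^{5/2}\lesssim\kappa^{1/2}$, we get
\begin{align*}
\chi'(t)=\ii\,\Ex[We^{\ii tW}]&=\Bigl(-t+\frac\ii\pi\int\varrho(f)\dA\Bigr)\chi(t)+o(1)\\
&=\Lambda_f'(t)\chi(t)+o(1).
\end{align*}
Since $|\Lambda_f(t)|\lesssim t^2$, it follows that $(\chi e^{-\Lambda_f})'=o(1)$ on $[-t_0,t_0]$. Hence $\chi=e^{\Lambda_f}+o(1)$, which proves \eqref{eq_LK}.

Suppose that (L) holds. The integral of $f_m^2$ over any unit disk is at most $\pi\gamma^2+\int_{\{|f_m|>\gamma\}}f_m^2$, so (F) holds. Also, for fixed $t$,
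\[
|\Lambda_{f_m}(t)+t^2/2|\lesssim\int\min(|f_m|^3,f_m^2)\dA\to0 .
\]
Thus \eqref{eq_LK} gives asymptotic normality.

Conversely, suppose that (F) and asymptotic normality hold. Taking absolute values in \eqref{eq_LK} at $t=1$, we find that
\[
\int\bigl(\cos f_m-1+\tfrac12f_m^2\bigr)\dA\to0 .
\]
The integrand is non-negative, and it is at least $c(\gamma)f_m^2$ where $|f_m|>\gamma$. This gives (L) and proves Theorem~\ref{thm_LF}.\hfill$\Box$

\subsection{Dilations of a fixed function}
For the family $h(\cdot/R)$, condition (L) reads
\begin{equation}\label{eq_LR}
\frac{R^2}{\sigma^2}\int_{\{|D_Rh|>\gamma\sigma\}}|D_Rh|^2\dA\to0,\qquad\sigma=\sigma(R,h).
\end{equation}

\begin{pf}{Corollary~\ref{cor_Lip}}
(i) If $\Delta h\notin L^2$, then $R\sigma\to\infty$ by \eqref{eq_var}, and Corollary~\ref{cor_Holder} applies with $\alpha=1$. If $\Delta h\in L^2$, then $R\sigma$ stays between two positive constants for large $R$. In this case $D_Rh=-R^{-2}g_R$, where $g_R=k_R*\Delta h$. The expression in \eqref{eq_LR} is at most
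\[
C(h)\int_{\{|g_R|>c(h)\gamma R\}}g_R^2\dA .
\]
It tends to zero because $g_R$ converges in $L^2$.

(ii) Let $s=2/|\alpha|>2$. Convolutions with probability densities are uniformly bounded on weak $L^s$. So $A\{|D_Rh|>y\}\le C(h,s)\,y^{-s}$ for all $R$ and $y$. The expression in \eqref{eq_LR} is then at most $C(h,s,\gamma)R^2\sigma^{-s}$, and $R^2\sigma^{-s}=(R^\alpha\sigma)^{-s}\to0$.
\end{pf}

\section{An abnormal test-function}

The function below is a sum of tall, thin peaks, spread so evenly that its local averages stay small. At suitable scales, the variance comes from peaks that the zeroes almost never hit.

\begin{pf}{Proposition~\ref{prop_example}}
We choose integers $R_j$ and functions $h_j$ inductively, starting with $R_1=2$. Given $R_j$, put $L_j=R_j^2$ and cut $[0,1]^2$ into squares of side $2^{-L_j}$. In each of them, take the concentric square of relative area $4^{-j}L_j^{-2}$. Let $E_j$ be the union of these small squares, and let $h_j=L_j\one_{E_j}$. Then
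\[
\|h_j\|_2=2^{-j},\qquad \|h_j\|_1=4^{-j}R_j^{-2}.
\]
Since $\sigma(R,g)=o(R)$ for each test-function $g$, we can take $R_{j+1}\ge2R_j$ so large that
\[
\sigma(R_{j+1},h_1+\dots+h_j)\le4^{-j-1}R_{j+1}.
\]
Put $h=\sum_jh_j$.

Consider a disk of radius $\rho$. If $\rho\ge2^{-L_j}$, the root mean square of $h_j$ over it is $\lesssim2^{-j}$. Otherwise it is at most $L_j<\log_2(1/\rho)$. Since $L_{j+1}\ge4L_j$, the root mean square of $h$ is $\lesssim\log(2+1/\rho)$. This proves (i).

It follows that the Gaussian averages of $h$ at scale $\rho$ are $\lesssim\log(2+1/\rho)$. By the formula for $k$, we get $k_R*h\le C_2\log R$ for $R\ge2$. If $L_j\ge2C_2\log R$, then $D_Rh\ge L_j/2$ on $E_j$, and therefore
\begin{equation}\label{eq_low}
\sigma(R,h)\simeq R\|D_Rh\|_2\gtrsim2^{-j}R .
\end{equation}
As $L_j\ge4^j$, we may take the least $j$ with $4^j\ge2C_2\log R$. This gives (ii).

For large $j$, estimate \eqref{eq_low} also applies with $R=R_j$. On the other hand,
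\[
\Ex|\overline n(R_j,h)|\le\sigma\Bigl(R_j,\sum_{i<j}h_i\Bigr)+\frac{2R_j^2}\pi\sum_{i\ge j}\|h_i\|_1\lesssim4^{-j}R_j .
\]
Hence $\Ex|\overline n(R_j,h)|/\sigma(R_j,h)\lesssim2^{-j}$, which proves (iii).
\end{pf}

By (i) and (ii), the dilations of this function satisfy (F). So Feller's condition alone does not imply normality.

\end{document}
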